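\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Setup}[Thm]{Setup}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Constr}[Thm]{Construction}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\LU}{\mathrm{LU}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Bad}{\mathrm{Bad}}

\begin{document}

\title{Greenberg approximation with one alternation of quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

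\begin{abstract}
We show that local uniformization in characteristic $p$ implies that $k(t)^h$ and $k((t))$ satisfy the same universal-existential sentences with parameters, and that the universal-existential theory of $k((t))$ is determined by that of $k$. The same method shows that diophantine subsets of $\F_q((t))^n$ are topologically constructible. The number of universal quantifiers is arbitrary. For at most three existential quantifiers the results are unconditional.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field and let $k(t)^h$ be the henselization of $k(t)$ for the $t$-adic valuation. By Greenberg's theorem \cite{G}, a system of equations and inequations over $k(t)^h$ that has a solution in $k((t))$ has one in $k(t)^h$. In characteristic zero, the theorems of Ax, Kochen and Ershov give much more: $k(t)^h$ is an elementary substructure of $k((t))$, and the theory of $k((t))$ depends only on the theory of $k$. Both statements are open in characteristic $p>0$. For the first one this is so even if $k$ is finite; see \cite{K1} and \cite{K2} for the background.

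In this article we treat both statements for sentences of the form
$$
\forall y_1,\ldots,y_n\ \exists x_1,\ldots,x_d\ \psi(y,x),
$$
where $\psi$ is a quantifier-free formula of the language of valued fields. We call them \emph{$\forall\exists_d$-sentences}; there is no condition on $n$. A typical one asserts that a morphism of varieties is surjective on rational points.

All fields are of characteristic $p$. Following \cite{GGM}, a non-trivially valued field $(K,v)$ is \emph{admissible} if it is henselian and its completion $\hK$ is separable over $K$. Fraction fields of excellent henselian discrete valuation rings are admissible. In particular, $k(t)^h$ and $k((t))$ are admissible for every $k$.

Our results use the statement $(\LU_d)$: local uniformization, with monomialization of finitely many functions, in transcendence degree at most $d$ over arbitrary fields of characteristic $p$ (Definition \ref{Def:LU}). They concern \emph{$d$-projections}. These are the sets obtained by projecting away $d$ variables from an arbitrary condition on the leading terms of finitely many polynomials (Definition \ref{Def:proj}). Every set defined by a formula $\exists x_1,\ldots,x_d\,\psi(y,x)$ is a $d$-projection.

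\begin{ThmIntro}\label{Thm:A}
Assume $(\LU_d)$. Let $K$ be admissible and let $D_1,\ldots,D_s$ be $d$-projections in $n$ variables over $K$. Then $D_i(K)=D_i(\hK)\cap K^n$, and every neighborhood of a point $y\in\hK^n$ contains a point $y'\in K^n$ such that
$$
y\in D_i(\hK)\iff y'\in D_i(K),\qquad 1\le i\le s.
$$
In particular, $K$ and $\hK$ satisfy the same $\forall\exists_d$-sentences with parameters in $K$.
\end{ThmIntro}

\begin{ThmIntro}\label{Thm:B}
Assume $(\LU_d)$. Let $k$ and $l$ be fields such that every universal-existential sentence true in $k$ is true in $l$. Then every $\forall\exists_d$-sentence with a constant for $t$ that is true in $k((t))$ is true in $l((t))$.
\end{ThmIntro}

If $[K:K^p]$ is finite, the coordinates with respect to a basis of $K$ over $K^p$ give rise to the \emph{$\lambda$-locally closed} subsets of $K^n$ (Definition \ref{Def:lambda}).

\begin{ThmIntro}\label{Thm:C}
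Assume $(\LU_d)$. Let $K$ be admissible with $[K:K^p]<\infty$ and let $D$ be a $d$-projection in $n$ variables over $K$. Then $K^n$ is the disjoint union of finitely many $\lambda$-locally closed sets $Z$ such that $D(K)\cap Z$ is open and closed in $Z$. In particular, $D(K)$ is a finite union of locally closed sets for the valuation topology.
\end{ThmIntro}

These results fall short of the two open statements in two respects. First, we handle only one alternation of quantifiers. Second, for $d\ge 4$ they are conditional. The statement $(\LU_3)$ holds by \cite{CP} and \cite{CJS}, so that \emph{Theorems \ref{Thm:A}, \ref{Thm:B} and \ref{Thm:C} are unconditional for $d\le 3$}. In general, $(\LU_d)$ follows from log resolution of singularities. A proof of resolution in arbitrary characteristic was recently released as a Lean project, see \cite[Remark 2]{PS} and \cite[\S 4.2.2]{Z}. We have not examined that project, and we need resolution over imperfect ground fields. For this reason $(\LU_d)$ is kept as an explicit hypothesis.

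\smallskip

The proofs compare two coefficient fields in a henselian valuation ring. An approximation of the parameter $y$ becomes, in an ultrapower, an infinitesimal displacement of a coefficient field. The witness $x$ may then be infinitely close to a singular point of the boundary, where Hensel's lemma does not apply. We pass to a chart in which all functions involved are monomials up to units. There the coefficient field can be changed while the coordinates stay fixed, and this preserves all leading terms.

The use of resolution for the \emph{existential} theory of $\F_q((t))$ is due to Denef and Schoutens \cite{DS}. Anscombe, Dittmann and Fehm \cite{ADF} replaced resolution by a consequence of local uniformization; see also \cite{D}, and \cite{AF2} for unconditional results with three existential quantifiers. From \cite{ADF} we take the idea of uniformizing a coarsening that is trivial on the parameters, and Proposition \ref{Prop:ec} is essentially their result. Anscombe and Fehm \cite{AF1} study how far the theory of $k$ determines universal-existential fragments of the theory of $k((t))$, which is the question addressed by Theorem \ref{Thm:B}. The existential part of Theorem \ref{Thm:A} is known for all admissible fields, \cite{G}, \cite{K2}, \cite{MB}. The topology of the image of the rational points was studied for proper morphisms in \cite{MB} and for torsors in \cite{GGM}. Theorem \ref{Thm:C} requires neither properness nor a group action.

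\smallskip

Section 1 contains the definitions and the known results that we use. In section 2 we construct the monomial charts and change the coefficient field. Section 3 provides the infinitesimal displacements. The three theorems are proved in section 4, and section 5 gives consequences for $\F_q((t))$.

\section{Leading Terms and Local Uniformization}

Valuations are written additively. For a valued field $(K,v)$, we denote by $\cO_v$, $\fm_v$, $vK$ and $Kv$ the valuation ring, its maximal ideal, the value group and the residue field. For $\gamma\in vK$ with $\gamma\ge0$, put
$$
\RV_\gamma(K):=\{0\}\ \cup\ K^\times/\{1+a\mid v(a)>\gamma\},
$$
and let $\rv_\gamma:K\to\RV_\gamma(K)$ be the natural map. As $K$ is dense in $\hK$, we have $\RV_\gamma(K)=\RV_\gamma(\hK)$.

\begin{Def}\label{Def:proj}
A \emph{$d$-projection} $D$ in $n$ variables over $K$ is given by polynomials $f_1,\ldots,f_r\in K[Y_1,\ldots,Y_n,X_1,\ldots,X_d]$, an element $\gamma\ge0$ of $vK$, and an arbitrary subset $\Theta\subset\RV_\gamma(K)^r$. For $L\in\{K,\hK\}$ we put
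$$
D(L):=\big\{\,y\in L^n\ \big|\ \exists\, x\in L^d:\ \big(\rv_\gamma(f_i(y,x))\big)_{1\le i\le r}\in\Theta\,\big\}.
$$
\end{Def}

The truth of a quantifier-free formula of valued fields depends only on which of finitely many polynomials vanish and on how their values compare. Hence such a formula is a condition of the above type, with $\gamma=0$.

When we pass to an ultrapower or an elementary extension $\Omega$ of $L$, the preimage of $\Theta$ in $L^r$ is regarded as an additional predicate. This defines $D(\Omega)$. Also in $\Omega$, the predicate is invariant under multiplying its arguments by elements $1+a$ with $v(a)>\gamma$.

\begin{Def}\label{Def:LU}
We denote by $(\LU_d)$ the following statement. Let $M$ be a field of characteristic $p$, let $F/M$ be a finitely generated extension of transcendence degree at most $d$, let $w$ be a valuation of $F$ that is trivial on $M$, and let $S\subset F^\times$ be finite. Then there is a regular local ring $R$, essentially of finite type over $M$, with fraction field $F$ and dominated by $\cO_w$, and a regular system of parameters $(u)=(u_1,\ldots,u_e)$ of $R$, such that
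\begin{enumerate}
\item $S\cap\cO_w\subset R$;
\item every element of $S$ is of the form $\varepsilon\, u^A$ with $\varepsilon\in R^\times$ and $A\in\IZ^e$.
\end{enumerate}
\end{Def}

\begin{Rk}\label{Rk:LU}
Choose a projective model of $F/M$ on which the elements of $S\cap\cO_w$ are regular at the center of $w$. Suppose that it has a regular proper modification on which the divisors of the elements of $S$ are supported on a strict normal crossings divisor. Then the local ring at the center of $w$ has the required properties.

In dimension at most three such a modification exists. Indeed, reduced separated quasi-excellent Noetherian schemes of dimension at most three have a resolution \cite{CP}. Moreover, a closed subset of dimension at most two of a regular excellent scheme can be transformed into a strict normal crossings divisor by blowing up regular centers \cite{CJS}. Therefore $(\LU_3)$ holds.
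\end{Rk}

We use the following known facts.

\begin{Thm}[\cite{MB}, {\cite[\S 3]{GGM}}]\label{Thm:known}
Let $K$ be a henselian non-trivially valued field.
\begin{enumerate}
\item The completion $\hK$ is henselian.
\item If $V$ is a smooth integral $K$-scheme of finite type, then every non-empty open subset of $V(K)$ is Zariski dense in $V$.
\item If $K$ is admissible and $V$ is a $K$-scheme of finite type, then $V(K)$ is dense in $V(\hK)$.
\end{enumerate}
\end{Thm}

We also use MacLane's criterion: an extension $N/M$ is separable if and only if $M$ and $N^p$ are linearly disjoint over $M^p$.

\begin{Lem}\label{Lem:bound}
Let $K$ be admissible and let $b_1,\ldots,b_N\in K$ be linearly independent over $K^p$. There is $\delta\in vK$ such that
\begin{equation}\label{eq:bound}
v\Big(\sum_j b_j\,\xi_j^p\Big)\le\delta+p\cdot\min_j v(\xi_j)\qquad\mbox{for all } \xi\in K^N\setminus\{0\}.
\end{equation}
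\end{Lem}

\begin{proof}
Since $\hK/K$ is separable, the $b_j$ are linearly independent over the complete field $\hK^p$. A Hausdorff topological vector space of finite dimension over a complete non-trivially valued field carries the product topology \cite[VI, \S 5.2]{B}. So there is $\delta$ such that $v(\sum b_j\xi_j^p)>\delta$ implies $v(\xi_j)>0$ for all $j$. This proves \eqref{eq:bound} if $\min_j v(\xi_j)=0$. The general case follows by dividing $\xi$ by an entry of minimal value.
\end{proof}

\begin{Def}\label{Def:lambda}
Let $K$ be admissible and let $(b_1,\ldots,b_N)$ be a finite basis of $K$ over $K^p$. Define additive maps $\lambda_j:K\to K$ by $a=\sum_j b_j\,\lambda_j(a)^p$. A \emph{$\lambda$-polynomial} is a function $K^n\to K$ that is a polynomial over $K$ in the coordinates and their images under compositions of the $\lambda_j$. A set of the form
$$
\{\,y\in K^n\mid P_1(y)=\ldots=P_m(y)=0,\ Q(y)\neq0\,\},
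$$
for $\lambda$-polynomials $P_i$ and $Q$, is called \emph{$\lambda$-locally closed}. Finite unions of such sets are called \emph{$\lambda$-constructible}.
\end{Def}

By \eqref{eq:bound} the $\lambda_j$ are continuous, so $\lambda$-locally closed sets are locally closed. The $\lambda$-constructible sets form a Boolean algebra, and each of them is a finite disjoint union of $\lambda$-locally closed sets.

\section{Monomial Charts and Change of the Coefficient Field}

Throughout this section we work in the following situation.

\begin{Setup}\label{Setup}
Let $(\Omega,w)$ be a henselian valued field, let $M$ be a field, and let $\sigma:M\to\cO_w$ be a ring homomorphism such that the induced extension $\Omega w/M$ is separable. We assume $(\LU_d)$ and fix $x\in\Omega^d$. We regard $F:=\sigma(M)(x)$ as an extension of $M$ via $\sigma$.
\end{Setup}

\begin{Lem}\label{Lem:chart}
Let $S\subset F^\times$ be finite. There are a finitely generated $M$-subalgebra $B\subset F\cap\cO_w$ and non-zero elements $u_1,\ldots,u_e,z_1,\ldots,z_m\in B$ such that
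\begin{enumerate}
\item the homomorphism $M[U,Z]\to B$, $U_i\mapsto u_i$, $Z_j\mapsto z_j$, is \'etale;
\item $S\cap\cO_w\subset B$;
\item every element of $S$ is of the form $\varepsilon\,u^A$ with $\varepsilon\in B^\times$ and $A\in\IZ^e$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $R$ and $(u)$ as in Definition \ref{Def:LU}. The residue field of $R$ is finitely generated over $M$ and contained in $\Omega w$. Hence it is separable over $M$ and has a separating transcendence basis. Let $z_1,\ldots,z_m\in R$ be lifts of the latter. We obtain a local homomorphism
$$
M[U,Z]_{\langle U\rangle}\longrightarrow R
$$
of regular local rings of dimension $e$. The maximal ideal of the source generates that of $R$, and the residue field extension is finite separable. So the homomorphism is flat and unramified.

Write $R$ as a localization of a finitely generated $M$-subalgebra $B$ that contains $(u,z)$, the set $S\cap\cO_w$, the finitely many units $\varepsilon$ and their inverses. Then $B$ is \'etale over $M[U,Z]$ at the center of $w$. After inverting one element of $B\cap R^\times$, it is \'etale.
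\end{proof}

For $f\in M[X]$, we write $f^\sigma$ for the polynomial obtained by applying $\sigma$ to the coefficients. The next statement is the main tool of the article.

\begin{Prop}\label{Prop:change}
Let $\tau:M\to\cO_w$ be a ring homomorphism with $\tau\equiv\sigma \bmod \fm_w$, and let $f_1,\ldots,f_r\in M[X_1,\ldots,X_d]$. Then there is $x'\in\Omega^d$ such that
$$
f_i^\tau(x')\in f_i^\sigma(x)\cdot(1+\fm_w),\qquad 1\le i\le r.
$$
\end{Prop}

Note that the values of the $f_i^\sigma(x)$ may be much larger than those of the differences $\tau(a)-\sigma(a)$.

\begin{proof}
Apply Lemma \ref{Lem:chart} to the set $S$ of non-zero elements among the $x_j$ and the $f_i^\sigma(x)$. Define
$$
\rho:M[U,Z]\longrightarrow\cO_w,\qquad \rho|_M=\tau,\quad U_i\mapsto u_i,\quad Z_j\mapsto z_j .
$$
The base change $E:=B\otimes_{M[U,Z],\rho}\cO_w$ is an \'etale $\cO_w$-algebra. Since $\tau\equiv\sigma$, the reduction maps $B\to\Omega w$ and $\cO_w\to\Omega w$ agree on $M[U,Z]$. They define an $\cO_w$-homomorphism $E\to\Omega w$. As $\cO_w$ is henselian, it lifts to an $\cO_w$-homomorphism $E\to\cO_w$. Composing with $B\to E$, we get a ring homomorphism $\varphi:B\to\cO_w$ with
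$$
\varphi\circ\sigma=\tau,\qquad\varphi(u_i)=u_i,\qquad\varphi(b)\equiv b\bmod\fm_w\quad\mbox{for all } b\in B.
$$
The $u_i$ are non-zero, so $\varphi$ extends to a homomorphism $B[1/(u_1\cdots u_e)]\to\Omega$. Its source contains the $x_j$. Put $x':=\varphi(x)$. Then $f_i^\tau(x')=\varphi(f_i^\sigma(x))$.

If $f_i^\sigma(x)=0$, this is zero. Otherwise $f_i^\sigma(x)=\varepsilon\,u^A$ with $\varepsilon\in B^\times$, and
$$
f_i^\tau(x')=\varphi(\varepsilon)\,u^A=\frac{\varphi(\varepsilon)}{\varepsilon}\cdot f_i^\sigma(x),\qquad\mbox{where }\ \frac{\varphi(\varepsilon)}{\varepsilon}\in1+\fm_w. \qedhere
$$
\end{proof}

The same chart gives an existential closedness statement. It is essentially contained in \cite{ADF}. We include the proof in order to keep track of $d$.

\begin{Prop}\label{Prop:ec}
Assume $(\LU_d)$. Let $(\Omega,v)$ be a henselian valued field and let $M\subset\Omega$ be an admissible subfield. Suppose that $Mv=\Omega v$ and that $vM\cong\IZ$ is a convex subgroup of $v\Omega$. Then every quantifier-free formula in $d$ variables with parameters in $M$ that has a solution in $\Omega$ has a solution in $M$.
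\end{Prop}

\begin{proof}
Let $w$ be the coarsening of $v$ with value group $v\Omega/vM$. It is henselian and trivial on $M$. The valuation induced by $v$ on $\Omega w$ has value group $vM\cong\IZ$ and residue field $Mv$. So $M$ is dense in $\Omega w$, and we may regard $\Omega w$ as a valued subfield of $\widehat M$. In particular $\Omega w/M$ is separable, and we are in Setup \ref{Setup} with $\sigma$ the inclusion.

Let $x\in\Omega^d$ be a solution and let $f_1,\ldots,f_r$ be the polynomials in the formula. Let $S$ consist of the non-zero $x_j$, the non-zero $f_i(x)$, and all quotients of two non-zero $f_i(x)$. Take $B$ as in Lemma \ref{Lem:chart}. Then $V:=\Spec(B)$ is smooth and integral over $M$, and the reduction $B\to\Omega w$ is a point $\xi\in V(\widehat M)$.

Consider the quotients $h=f_i(x)/f_j(x)\in S$ with $v(h)\ge0$. They lie in $B$. We have $v(h(\xi))\ge0$, and $v(h(\xi))>0$ if $v(h)>0$. These are open conditions on $\xi$. By Theorem \ref{Thm:known}(3) and (2), there is a point $\varphi\in V(M)$ which satisfies them and for which $\varphi(u_1\cdots u_e)\neq0$.

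Extend $\varphi$ to $B[1/(u_1\cdots u_e)]$ and put $x':=\varphi(x)\in M^d$. By Lemma \ref{Lem:chart}(3), we have $f_i(x')=0$ if and only if $f_i(x)=0$. By the choice of $\varphi$, the values $v(f_i(x'))$ are ordered in the same way as the values $v(f_i(x))$. Hence $x'$ is a solution.
\end{proof}

\section{Infinitesimal Displacements}

We now produce the pairs $(\sigma,\tau)$ to which Proposition \ref{Prop:change} will be applied.

\begin{Constr}\label{Constr:w}
Let $(L,v)$ be a henselian non-trivially valued field and let $\Omega$ be an elementary extension of $L$. Let $w$ be the coarsening of $v$ given by
$$
\cO_w=\{a\in\Omega\mid v(a)\ge\gamma\mbox{ for some }\gamma\in vL\}.
$$
Then $w$ is henselian and trivial on $L$, and $\fm_w$ consists of the elements whose value exceeds every element of $vL$. In particular, multiplication by an element of $1+\fm_w$ does not change $\rv_\gamma$, for any $\gamma\ge 0$ in $vL$.
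\end{Constr}

\begin{Lem}\label{Lem:sep}
In Construction \ref{Constr:w}, suppose that $b_1,\ldots,b_N\in L$ and $\delta\in vL$ satisfy \eqref{eq:bound} over $L$. Then the residues of the $b_j$ are linearly independent over $(\Omega w)^p$. If $L$ is admissible, then $\Omega w/L$ is separable.
\end{Lem}

\begin{proof}
The inequality \eqref{eq:bound} holds over $\Omega$ as well. Let $\xi_j\in\cO_w$, not all in $\fm_w$. Then the right hand side of \eqref{eq:bound} is bounded above by an element of $vL$, and so $\sum b_j\xi_j^p\notin\fm_w$. This is the first assertion. The second follows from Lemma \ref{Lem:bound} and MacLane's criterion.
\end{proof}

\begin{Lem}\label{Lem:displace}
Let $K$ be admissible and $L:=\hK$. There is an ultrafilter with the following property. If $K^*\subset\Omega:=L^*$ are the corresponding ultrapowers and $w$ is as in Construction \ref{Constr:w}, then there is a $K$-embedding $\sigma:L\to K^*$ with
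$$
\sigma(a)-a\in\fm_w\qquad\mbox{for all } a\in L.
$$
\end{Lem}

\begin{proof}
Let $I$ be the directed set of pairs $i=(A,\gamma)$, where $A\subset L$ is finite and $\gamma\in vK$. The inclusion $K[A]\subset L$ is an $L$-point of $\Spec(K[A])$. By Theorem \ref{Thm:known}(3), there is a $K$-homomorphism $\sigma_i:K[A]\to K$ with $v(\sigma_i(a)-a)>\gamma$ for all $a\in A$.

Take an ultrafilter on $I$ that contains all sets $\{i\mid i\ge i_0\}$. For $a\in L$, the element $\sigma_i(a)$ is defined for almost all $i$. The map $\sigma(a):=(\sigma_i(a))_i$ is a $K$-homomorphism, and $v(\sigma(a)-a)>\gamma$ for all $\gamma\in vK=vL$.
\end{proof}

\begin{Lem}\label{Lem:lambda}
Let $K$ be admissible with $[K:K^p]<\infty$, let $K\prec L\prec\Omega$ be elementary extensions, and let $w$ be as in Construction \ref{Constr:w}. Let $y\in L^n$ and $y'\in y+(\fm_w)^{\oplus n}$ be such that the same $\lambda$-polynomials over $K$ vanish at $y$ and at $y'$. Then there are a field $M$ with $K(y)\subset M\subset L$ and a $K$-embedding $\tau:M\to\cO_w$ such that $\Omega w/M$ is separable, $\tau(y)=y'$, and $\tau(a)-a\in\fm_w$ for all $a\in M$.
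\end{Lem}

\begin{proof}
The maps $\lambda_j$ and the inequality \eqref{eq:bound} for the basis $(b_j)$ extend to $L$ and $\Omega$. Let $A\subset L$ be the ring of values at $y$ of all $\lambda$-polynomials over $K$, and let $M$ be its fraction field.

The $\lambda_j$ are additive, $\lambda_j(aa')$ is a polynomial over $K$ in the $\lambda_i(a)$ and $\lambda_i(a')$, and $\lambda_j(1/a)=\lambda_j(a^{p-1})/a$. Hence $M$ is stable under the $\lambda_j$, which means that $(b_j)$ is a basis of $M$ over $M^p$. By Lemma \ref{Lem:sep} and MacLane's criterion, $\Omega w/M$ is separable.

By hypothesis, $P(y)\mapsto P(y')$ is a well-defined injective $K$-homomorphism $\tau:A\to\Omega$. The inequality \eqref{eq:bound} shows that $\lambda_j(\fm_w)\subset\fm_w$. Therefore $\tau(a)-a\in\fm_w$ for all $a\in A$. The non-zero elements of $A$ are units of $\cO_w$, so the same holds for the extension of $\tau$ to $M$.
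\end{proof}

\section{Proofs of Theorems A, B and C}

\begin{proof}[Proof of Theorem \ref{Thm:A}]
Put $L:=\hK$ and take $K^*\subset\Omega$, $w$ and $\sigma$ as in Lemma \ref{Lem:displace}. The field $L$ is complete and henselian, hence admissible. By Lemma \ref{Lem:sep}, $\Omega w/L$ is separable. So we are in Setup \ref{Setup} with $M=L$, and the diagonal embedding $\tau:L\to\Omega$ is congruent to $\sigma$ modulo $\fm_w$.

Let $D$ be a $d$-projection, given by $(f_i)$, $\gamma$ and $\Theta$. We claim that, for $y\in L^n$,
\begin{equation}\label{eq:claim}
y\in D(L)\iff\sigma(y)\in D(K^*).
\end{equation}

Suppose that $x\in L^d$ is a witness for $y\in D(L)$. For every $a\in L$ we have $\sigma(a)\in a(1+\fm_w)$. Hence $f_i(\sigma(y),\sigma(x))=\sigma(f_i(y,x))$ has the same image under $\rv_\gamma$ as $f_i(y,x)$. So $\sigma(x)$ is a witness for $\sigma(y)\in D(K^*)$.

Conversely, let $x\in(K^*)^d$ be a witness for $\sigma(y)\in D(K^*)$. We apply Proposition \ref{Prop:change} to the polynomials $f_i(y,X)\in L[X]$. It provides $x'\in\Omega^d$ with
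$$
f_i(y,x')\in f_i(\sigma(y),x)\cdot(1+\fm_w),\qquad 1\le i\le r.
$$
Thus $y\in D(\Omega)$, and $y\in D(L)$ by the theorem of {\L}o\'s. This proves \eqref{eq:claim}.

For $y\in K^n$ we have $\sigma(y)=y$, so \eqref{eq:claim} gives $D(K)=D(L)\cap K^n$. For arbitrary $y\in L^n$, represent $\sigma(y)$ by a family of points of $K^n$. Almost all of them lie in a given neighborhood of $y$. By \eqref{eq:claim}, almost all of them lie in exactly those $D_i(K)$ for which $y\in D_i(L)$. Any point with both properties serves as $y'$.

It follows that $D(K)=K^n$ if and only if $D(L)=L^n$. This is the assertion on $\forall\exists_d$-sentences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:B}]
Since $l$ satisfies the universal-existential theory of $k$, it is existentially closed in a field elementarily equivalent to $k$ \cite[\S 6.5]{H}. The latter embeds elementarily in an ultrapower $k^*$ of $k$. So we may assume that $l$ is existentially closed in $k^*$.

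Let $\Omega:=k((t))^*$ be the ultrapower for the same ultrafilter. It is henselian, it contains its residue field $k^*$, and $v(t)$ is its smallest positive value. Hence it contains $M:=k^*(t)^h$, and Proposition \ref{Prop:ec} applies to $M\subset\Omega$.

Furthermore, $l(t)^h$ is existentially closed in $M$ as a valued field. Indeed, $k^*$ embeds over $l$ in an ultrapower of $l$. This embedding extends to an embedding of the valued field $k^*(t)$ in the corresponding ultrapower of $l(t)^h$. By the universal property of the henselization, it extends to an embedding of $M$ over $l(t)^h$.

Now let $\Phi$ be a $\forall\exists_d$-sentence with a constant for $t$ that holds in $k((t))$. Then it holds in $\Omega$. By Proposition \ref{Prop:ec} it holds in $M$, and by the previous paragraph it holds in $l(t)^h$. By Theorem \ref{Thm:A}, it holds in the completion $l((t))$ of $l(t)^h$.
\end{proof}

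\begin{proof}[Proof of Theorem \ref{Thm:C}]
For a $\lambda$-constructible set $Z$ over $K$, let $\Bad(Z)$ be the set of $y\in Z$ such that every ball around $y$ meets both $Z\cap D$ and $Z\setminus D$. This is a definable set, and $Z'\subset Z$ implies $\Bad(Z')\subset\Bad(Z)$. Call $Z$ \emph{good} if $\Bad(Z)=\varnothing$, that is, if $Z\cap D$ is open and closed in $Z$. A $\lambda$-constructible subset of a good set is good. So it suffices to show that $K^n$ is a finite union of good sets.

Suppose that it is not. Let $L$ be a $|K|^+$-saturated elementary extension of $K$. Then some point of $L^n$ lies in no good set. The $\lambda$-constructible sets over $K$ containing this point form an ultrafilter $\mathcal Z$ of the Boolean algebra of $\lambda$-constructible sets, and $\Bad(Z)\neq\varnothing$ for all $Z\in\mathcal Z$.

Since $\Bad(Z\cap Z')\subset\Bad(Z)\cap\Bad(Z')$, saturation provides $y\in L^n$ that lies in $\Bad(Z)$ for every $Z\in\mathcal Z$. By compactness, there are an elementary extension $\Omega$ of $L$ and a point $y'\in\Omega^n$ such that
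\begin{enumerate}
\item $y'$ lies in every $Z\in\mathcal Z$;
\item $y'\in y+(\fm_w)^{\oplus n}$, with $w$ as in Construction \ref{Constr:w};
\item exactly one of $y$ and $y'$ lies in $D(\Omega)$.
\end{enumerate}
By (1), the same $\lambda$-polynomials over $K$ vanish at $y$ and at $y'$. Take $M$ and $\tau$ as in Lemma \ref{Lem:lambda}, and let $\sigma:M\to\cO_w$ be the inclusion. Proposition \ref{Prop:change}, applied to the polynomials $f_i(y,X)\in M[X]$, turns a witness for $y\in D(\Omega)$ into one for $y'\in D(\Omega)$. Exchanging $\sigma$ and $\tau$, we get the converse. This contradicts (3).
\end{proof}

\begin{Rk}
The point $x'$ of Proposition \ref{Prop:change} depends on the chart, hence on the whole tuple $x$. If more entries are appended to $x$, the earlier entries of $x'$ may have to be chosen again. This is why the argument does not extend to a second alternation of quantifiers.
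\end{Rk}

\section{Corollaries}

In this section $K:=\F_q((t))$. A subset of $K^n$ is called \emph{$\exists\forall_d$-definable} if it is defined by a formula $\exists z\,\forall x_1,\ldots,x_d\,\psi(y,z,x)$, where $\psi$ is quantifier-free and the tuple $z$ has any length. Such a set is the image, under a coordinate projection, of the complement of a $d$-projection.

\begin{Cor}\label{Cor:alg}
Assume $(\LU_d)$. If $E\subset K^n$ is $\exists\forall_d$-definable with parameters in $\F_q(t)^h$, then the points of $E$ with coordinates in $\F_q(t)^h$ are dense in $E$. In particular, an element of $K$ that is $\exists\forall_d$-definable over $\F_q(t)$ is algebraic over $\F_q(t)$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{Thm:A} to $\F_q(t)^h$, to the $d$-projection defined by $\exists x\,\neg\psi$, and to a point $(y,z)$ outside of it.
\end{proof}

\begin{Cor}
Assume $(\LU_d)$. For every $d$-projection $D$ over $K$, the topological boundary of $D(K)$ has Haar measure zero.
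\end{Cor}

\begin{proof}
The $e$-fold compositions of the $\lambda_j$ define an isomorphism of topological groups $K^n\to K^{np^e}$, whose inverse is a polynomial map. For large $e$, a given $\lambda$-polynomial becomes an ordinary polynomial on $K^{np^e}$. Hence the zero set of a non-zero $\lambda$-polynomial is closed and has measure zero.

Let $N$ be the union of the zero sets of the non-zero $\lambda$-polynomials that occur in a partition as in Theorem \ref{Thm:C}. A point outside of $N$ lies in an open member of the partition. So it is not a boundary point of $D(K)$.
\end{proof}

\begin{Cor}
Assume $(\LU_d)$. A subset $E\subset K$ that is $\exists\forall_d$-definable with parameters in $K$ is finite or uncountable. In particular, none of $\F_q[t]$, $\F_q(t)$ and $\{t^m\mid m\in\IZ\}$ is $\exists\forall_d$-definable.
\end{Cor}

\begin{proof}
By Theorem \ref{Thm:C}, the set $E$ is a finite union of projections of open subsets of $\lambda$-locally closed sets. Under the isomorphism used in the previous proof, a $\lambda$-locally closed set becomes the set of $K$-points of a quasi-affine $K$-scheme, and the projection becomes a regular function.

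A reduced $K$-scheme of finite type with Zariski dense $K$-points is generically smooth. So, by Noetherian induction, $E$ is a finite union of sets $g(O)$, where $V$ is smooth and integral, $O\subset V(K)$ is open and non-empty, and $g$ is a regular function on $V$. If $g\in K$, then $g(O)$ is a point. Otherwise every fiber of $g$ in $O$ is closed and nowhere dense, by Theorem \ref{Thm:known}(2). Then $g(O)$ is uncountable, by Baire's theorem.
\end{proof}

\begin{Cor}
Assume $(\LU_d)$ for all $d$. The set of existential-universal sentences with a constant for $t$ that hold in $K$ is recursively enumerable.
\end{Cor}

\begin{proof}
Local uniformization implies that the existential theory of $K$ with a constant for $t$ is decidable \cite{ADF}. Constants from $\F_q$ may be allowed: a generator of $\F_q$ can be existentially quantified, because its conjugates are permuted transitively by the automorphisms of $(K,v,t)$.

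Every element of $\F_q(t)^h$ is the unique root of a polynomial over $\F_q[t]$ in a ball with center in $\F_q[t,t^{-1}]$, where existence and uniqueness are certified by Hensel's lemma. Such descriptions are quantifier-free and can be enumerated effectively. By Corollary \ref{Cor:alg}, a sentence $\exists z\,\forall x\,\psi(z,x)$ holds in $K$ if and only if there is a description $\theta(z)$ of a tuple for which the existential sentence
$$
\exists z\,\exists x\,\big(\theta(z)\wedge\neg\psi(z,x)\big)
$$
is false in $K$. For each $\theta$ this can be decided.
\end{proof}

\end{document}
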